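# Realizing Secrecy Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reactive synthesis from specifications that combine ω-regular functional requirements with secrecy against observers who know the implementation. These specifications express generalized noninterference, opacity of ω-regular secrets, and nested statements about knowledge and ignorance. Written in HyperQPTL, they have arbitrarily many alternations of trace quantifiers. We prove that realizability by nondeterministic systems is decidable if the observers are linearly ordered and no observer who must know something sees more than an observer from whom something is hidden. Every way of violating this condition leads to undecidability. The procedure also decides deterministic realizability if enough inputs are left free to serve as coins. Without such inputs, deterministic realizability is undecidable already for LTL with generalized noninterference or with a single secret, which answers a question of Kupferman, Leshkowitz, and Shamash Halevy. For linearly ordered observers, every realizable epistemic formula nevertheless has a finite-state implementation, and the safety fragment is decidable.

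## 1 Introduction

Hyperproperties [5] constrain the set of all executions of a system. Their main application is secrecy: whatever an observer sees, there must be another execution that looks the same and has a different secret. A standard example is generalized noninterference (GNI) [19]. For secret inputs $H$ and public propositions $L$, it is written in HyperLTL [4] as

$$\forall\pi.\,\forall\pi'.\,\exists\pi''.\ \Box\,(H_{\pi''}=H_{\pi}\ \wedge\ L_{\pi''}=L_{\pi'}). \tag{1}$$

Noninference [20] and opacity [3] have a similar $\forall\exists$ form.

A central goal of synthesis from hyperproperties is to construct systems that are both functionally correct and secure. Finkbeiner, Hahn, Lukert, Stenger, and Tentrup [11] showed that HyperLTL realizability is decidable for the $\exists^*\forall$ fragment and for a linear $\forall^*$ fragment. Finkbeiner, Hahn, Hofmann, and Tentrup [10] extended these results to HyperQPTL, which also expresses ω-regular and epistemic properties [25]. In both logics, the prefix $\forall\pi\exists\pi'$ makes realizability undecidable, and properties like (1) are handled by incomplete methods [6]. Even satisfiability is highly undecidable for simple $\forall\exists^*$ properties combined with LTL [2].

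Work on epistemic synthesis meets the same obstacle. Synthesis is decidable if the specification refers only to the knowledge of the controller [21]. Van der Meyden and Wilke [22] proved it undecidable for one omniscient and one blind agent. Their positive results concern broadcast environments and formulas that cannot require ignorance. Decidability is also known if the observers do not know the implementation [14,17]. For an observer who does know it, Kupferman, Leshkowitz, and Shamash Halevy [14] left synthesis open and suspected undecidability. Supervisory control for opacity considers such observers, also with nondeterministic supervisors, but for secrets of finite runs and without ω-regular liveness requirements [1,7,31].

In this paper, we determine when secrecy against observers who know the implementation can be synthesized. Observers are synchronous and have perfect recall. A specification is *hierarchical* if its observers are linearly ordered by what they see. It is *stratified* if, in addition, no observer who must know something sees more than an observer from whom something is hidden. Table 1 gives our results for nondeterministic systems, the model for which (1) was designed.

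| Specifications | Realizability |
|---|---|
| stratified | decidable, and finite-state systems suffice (Theorem 1) |
| hierarchical, no opacity requirements | finite-state systems suffice (Theorem 2); decidable for safety (Corollary 2) |
| any two observers that violate stratification | undecidable (Theorem 4) |

*Table 1. Realizability of secrecy specifications.*

An ω-regular requirement together with (1) is stratified. So is an ω-regular requirement together with any number of ω-regular secrets for a chain of observers. To our knowledge, decidability was not known in either case.

For deterministic strategies, the setting of [10,11,14], the answer depends on the supply of hidden choices. With $|O|$ unused input bits, where $O$ is the set of outputs, realizability of stratified specifications is decidable (Corollary 1). Without them, it is undecidable already for LTL together with (1), or with the single secret $\Diamond h$ (Theorem 3).

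The main step is a narrowing lemma. It replaces the unboundedly many histories behind an observation by boundedly many, without creating an incorrect infinite execution and without losing the executions that protect a secret. Its proof combines signatures for parity conditions [8,30] with a variant of Safra's construction [26] that runs on an infinite tree.

Section 2 collects the results that we use. Section 3 defines the specifications and discusses what they express. Section 4 contains the proofs, ordered by the arrangement of the observers.

## 2 Preliminaries

Let $\mathit{AP}=I\mathbin{\dot\cup}O$ be a finite set of inputs and outputs. A *trace* is a word $t\in(2^{\mathit{AP}})^\omega$, with letters $t[n]$ and prefixes $t[0,n]$. We write $=_A$ for agreement on the propositions in $A$, and $w|_A$ for the projection of $w$ to $A$.

A *system* is a nonempty set $T$ of traces with two properties.

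- It is *closed*: it contains every trace all of whose prefixes are prefixes of traces in $T$.
- It is *input-enabled*: if $w\,(o\cup i)$ is such a prefix, with $o\subseteq O$ and $i\subseteq I$, then so is $w\,(o\cup i')$ for every $i'\subseteq I$.

A system is *deterministic* if $w$ determines $o$. The deterministic systems are exactly the trace sets of the strategies $f\colon(2^I)^*\to 2^O$ of [10]. A system is *finite-state* if its traces are the label sequences of the infinite paths leaving the root of a finite labeled graph. For a deterministic system, the subset construction turns such a graph into a Moore machine.

We use the standard closure properties of ω-regular languages, and their representation by Büchi automata and deterministic parity automata. An infinite sequence of priorities from $\{0,\dots,d\}$ is *even* if the largest priority that occurs infinitely often is even. A graph with priorities on its nodes is even if all its infinite paths are.

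**Fact 1 (Signatures [8,30]).** For every even graph there are a well-ordered set $U$, binary relations $\rhd_0,\dots,\rhd_d$ on $U$, and a *signature* $\sigma(v)\in U$ for each node $v$, such that:

- (S1) If $v\to v'$ is an edge and $v$ has priority $c$, then $\sigma(v)\rhd_c\sigma(v')$.
- (S2) If $x'\ge x\rhd_c y\ge y'$, then $x'\rhd_c y'$.
- (S3) If $x_0\rhd_{c_0}x_1\rhd_{c_1}\cdots$, then $c_0c_1\cdots$ is even.

**Fact 2 (Hierarchical synthesis [12,15,24]).** Let $A_1\subseteq\dots\subseteq A_b$ and $C_1,\dots,C_b$ be finite sets. Given an MSO-definable set of labelings of the tree $(2^{A_b})^*$, it is decidable whether there are functions $f_j\colon(2^{A_j})^*\to C_j$ such that the labeling $w\mapsto(f_1(w|_{A_1}),\dots,f_b(w|_{A_b}))$ belongs to the set. If so, finite-state functions with this property can be computed.

**Fact 3 (Better-quasi-orders [16,23]).** In a better-quasi-order (bqo), every infinite sequence has indices $i<j$ with $x_i\le x_j$. Finite quasi-orders, well-orders, and finite products of bqos are bqos. If $Q$ is a bqo, then so are:

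- the finite multisets over $Q$, where $M\le M'$ if some injection $h\colon M\to M'$ satisfies $x\le h(x)$ for all $x$;
- the subsets of $Q$, where $M\le M'$ if every element of $M$ is below some element of $M'$;
- every quasi-order with a map $h$ into $Q$ such that $h(x)\le h(y)$ implies $x\le y$.

## 3 Secrecy Hyperproperties

An *observer* is a set $A\subseteq\mathit{AP}$. *Epistemic formulas* extend QPTL with past operators by a possibility operator:

$$\psi ::= a\mid q\mid\neg\psi\mid\psi\vee\psi\mid\bigcirc\psi\mid\Diamond\psi\mid\bigcirc^{-}\psi\mid\Diamond^{-}\psi\mid\exists q.\,\psi\mid\mathcal P_A\,\psi .$$

Here $a\in\mathit{AP}$, and no quantified proposition $q$ may occur free in the argument of $\mathcal P_A$. The operators $\bigcirc^-$ and $\Diamond^-$ mean "in the previous step" and "now or earlier". Formulas are evaluated at a position $n$ of a trace $t$ of a system $T$. The only rule that refers to $T$ is

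$$T,t,n\models\mathcal P_A\psi\quad\text{iff}\quad T,t',n\models\psi\ \text{ for some } t'\in T\text{ with } t'[0,n]=_A t[0,n].$$

The knowledge operator is $\mathcal K_A=\neg\mathcal P_A\neg$. The remaining Boolean and temporal operators are derived as usual. Since $t'$ ranges over $T$, the observer knows the implementation.

An *opacity requirement* $\mathrm{Op}(A,\psi)$ holds in $T$ if for every $t\in T$ there is a $t'\in T$ with $t'=_A t$ and $T,t',0\models\psi$. Thus $A$ cannot deduce the secret $\neg\psi$, even from the entire infinite observation.

A *specification* $\Phi$ consists of an epistemic formula $\psi_0$ and finitely many opacity requirements, all without free quantified propositions. A system satisfies $\Phi$ if $\psi_0$ holds at position $0$ of every trace and all opacity requirements hold. Encoding positions by quantified propositions, as in [10,25], translates every specification into HyperQPTL.

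An occurrence of an operator is *positive* if it lies under an even number of negations, and *negative* otherwise. We call $A$ a *knowledge observer* of $\Phi$ if $\mathcal P_A$ has a negative occurrence. We call $A$ a *secrecy observer* if $\mathcal P_A$ has a positive occurrence or $\Phi$ contains a requirement $\mathrm{Op}(A,\psi)$. An observer can be of both kinds.

**Definition 1.** A specification is *hierarchical* if its observers form a chain under inclusion. It is *stratified* if, in addition, every knowledge observer is a subset of every secrecy observer.

In particular, every specification with a single observer is stratified.

### 3.1 The Expressiveness of Stratified Specifications

*Noninterference.* Let $H\subseteq I$ be disjoint from $L\subseteq\mathit{AP}$. Noninference is the requirement $\mathrm{Op}(L,\Box\bigwedge_{h\in H}\neg h)$. GNI has knowledge observer $L$ and secrecy observer $L\cup H$.

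**Lemma 1.** A system satisfies (1) iff all its traces satisfy

$$\Box\bigwedge_{\ell,\,\eta}\big(\mathcal P_L\bigcirc\ell\ \rightarrow\ \mathcal P_{L\cup H}\bigcirc(\ell\wedge\eta)\big), \tag{2}$$

where $\ell$ and $\eta$ range over the complete valuations of $L$ and $H$.

*Proof.* Assume (1), and let $t'$ witness $\mathcal P_L\bigcirc\ell$ at position $n$ of $t$. Some trace extends $t[0,n]$ by a letter with $H$-part $\eta$. Applying (1) to that trace and $t'$ gives a witness for the conclusion.

Assume (2), and take traces $t,t'$. We claim that for every $n$, some trace agrees up to position $n$ with $t$ on $H$ and with $t'$ on $L$. Input-enabledness gives this for $n=0$, and (2) gives the induction step. By König's lemma and closedness, one trace works for all $n$. ∎

**Example 1.** Let $I=H=\{h\}$, $O=\{k,c\}$, and $L=\{c\}$. Require GNI and $\Box(\bigcirc c\leftrightarrow(h\oplus k))$. A system that chooses the key $k$ freely in every step satisfies this specification. No deterministic system does, because the second value of $c$ reveals the first value of $h$.

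*Dependencies and promptness.* The formula $\Box(\mathcal K_J\bigcirc o\vee\mathcal K_J\bigcirc\neg o)$ says that the next value of $o$ depends only on the past of $J$. Chains of such dependencies define the linear fragment of [10,11]. Promptness, as formulated in [10], uses a proposition $b$ quantified in front of all traces. It can be represented by a fresh output with $\Box(\mathcal K_\emptyset b\vee\mathcal K_\emptyset\neg b)$. Adding the knowledge observer $\emptyset$ preserves stratification.

*Determinism.* A system is deterministic iff it satisfies

$$\mathit{det}\ :=\ \bigwedge_{o\in O}(\mathcal K_\emptyset\,o\vee\mathcal K_\emptyset\neg o)\ \wedge\ \Box\bigwedge_{o\in O}(\mathcal K_{\mathit{AP}}\bigcirc o\vee\mathcal K_{\mathit{AP}}\bigcirc\neg o).$$

Adding $\mathit{det}$ keeps a specification hierarchical, but in general not stratified.

## 4 Realizability of Secrecy Hyperproperties

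**Definition 2.** A specification is *realizable* if some system satisfies it. It is *deterministically realizable* if some deterministic system does.

We first translate hierarchical specifications into conditions on graphs. Both positive results use this translation.

### 4.1 Towers

Fix a hierarchical specification $\Phi$ with observers $A_1\subset\dots\subset A_k$. If it has none, take $k=1$ and $A_1=\emptyset$. List the occurrences of possibility subformulas as $\mathcal P_{A_{j(i)}}\psi_i$ for $i=1,2,\dots$, and give each a fresh proposition $e_i$. Put

$$B_j=A_j\cup\{e_i\mid j(i)\le j\}.$$

For a subformula $\psi$, the formula $\hat\psi$ is obtained by replacing each outermost possibility subformula by its proposition.

A *tower* of height $m\le k+1$ consists of rooted directed graphs $G_1,\dots,G_m$, its *levels*, and maps $p\colon G_{j+1}\to G_j$. Every node has a finite, nonempty set of successors. For $j<m$ we require:

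- (T1) Every node of $G_j$ has a finite, nonempty set of preimages. The only preimage of the root is the root.
- (T2) The map $p$ sends edges to edges.
- (T3) If $u\to u'$ in $G_j$ and $p(v')=u'$, then $v\to v'$ for some $v$ with $p(v)=u$.

A node lies *above* itself and its iterated images under $p$. The nodes of $G_m$ are the *top nodes*. They carry labels from a finite alphabet $\Sigma$, and each label determines a set of propositions, its *valuation*. A *branch* is an infinite path from a root. The *word* of a branch of $G_m$ is its sequence of labels, omitting the root. Intuitively, $G_j$ contains the observations of $A_j$, and the top level contains the histories.

A *constraint* of height $m$ consists of $\Sigma$, a label $\iota$, families $\delta(a)$ of nonempty subsets of $\Sigma$ for $a\in\Sigma$, and finitely many *demands*. A *node demand* of level $j\le m$ is a pair $(j,D)$ with $D\subseteq\Sigma$. A *branch demand* of level $j\le m$ is a pair $(j,\mathcal L)$ with an ω-regular language $\mathcal L\subseteq\Sigma^\omega$. A tower is a *model* of the constraint if:

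- (C1) The top root has label $\iota$. If a top node has label $a$, the set of labels of its successors belongs to $\delta(a)$.
- (C2) For $j<m$, all top nodes above the same node of $G_j$ agree on $B_j$.
- (C3) For each node demand $(j,D)$, above every node of $G_j$ there is a top node with a label in $D$.
- (C4) For each branch demand $(j,\mathcal L)$, above every branch of $G_j$ there is a branch of $G_m$ with a word in $\mathcal L$.

Demands of level $m$ thus apply to all top nodes or all top branches. For $j\le k$, each node of $G_j$ in a model has a well-defined valuation of $B_j$. Level $j$ is *plain* if any two distinct successors of a node of $G_j$ differ on $A_j$.

A *tree model* is a model whose levels are trees. A model is *regular* if its top level has the same labeled unfolding as a finite graph. By (T1) and (T3), if a finite path from the root of $G_j$ ends in $u$, then every top node above $u$ ends a path from the top root that lies above the given path.

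**Lemma 2.** From $\Phi$ one can compute a constraint of height $k+1$ with the following properties.

1. If a demand has level $j\le k$, then $A_j$ is a secrecy observer. Branch demands of such levels arise only from opacity requirements.
2. If $\Phi$ is realizable, there is a tree model whose levels $1,\dots,k$ are plain.
3. If a model is plain at the levels of all knowledge observers, then its words, projected to $\mathit{AP}$, form a system that satisfies $\Phi$.

*Proof.* For each positive occurrence $i$, take a fresh proposition $d_i$ and a Büchi automaton $\mathcal N_i$. It reads a word with one marked position and accepts iff $\hat\psi_i$ holds there. The automata have disjoint state sets.

A label other than $\iota$ consists of a valuation of $\mathit{AP}$, the $e_i$, and the $d_i$, together with a set $Z$ of automaton states and a set $\theta$ of pairs of states. The label $\iota$ has empty valuation and $Z=\emptyset$. A nonempty set $\Gamma$ of labels other than $\iota$ belongs to $\delta(a)$ if both of the following hold:

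- its $\mathit{AP}$-valuations are closed under changing the inputs;
- every state in the set $Z$ of $a$ is the first component of a pair in the set $\theta$ of some member of $\Gamma$.

Let $W$ be the ω-regular set of words $(t[n],Z_n,\theta_n)_{n\ge0}$ such that:

- (W1) $t$ satisfies $\hat\psi_0$, and $\Box(\hat\psi_i\to e_i)$ for each negative occurrence $i$.
- (W2) If $d_i\in t[n]$, then $Z_n$ contains a state that $\mathcal N_i$ can reach on $t[0,n]$ with position $n$ marked.
- (W3) Every $(z,z')\in\theta_n$ is a transition on the unmarked letter $t[n]$, and $z'\in Z_n$. Every infinite sequence $z_n,z_{n+1},\dots$ with $(z_r,z_{r+1})\in\theta_{r+1}$ for all $r\ge n$ contains infinitely many accepting states.

There are three kinds of demands: the branch demand $(k+1,W)$; for each positive occurrence $i$, the node demand $e_i\to d_i$ at level $j(i)$; and for each $\mathrm{Op}(A_j,\psi)$, the branch demand $\hat\psi$ at level $j$. This gives item 1.

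For item 2, let $T$ satisfy $\Phi$. Let $G_{k+1}$ be the tree of its prefixes and $G_j$ the tree of their projections to $A_j$. Give $e_i$ the truth value of its subformula. Make $d_i$ true at $t[0,n]$ iff some trace with this prefix satisfies $\psi_i$ at $n$.

Let $Z(v)$ contain the states that have an accepting run on the unmarked letters of some infinite path leaving $v$. For each $z\in Z(v)$, choose such a path and run that reach an accepting state after the least positive number of steps. If the first step leads to the child $v'$ and the state $z'$, put $(z,z')$ into $\theta(v')$. Along the chosen steps, the number of remaining steps decreases until an accepting state is reached. This gives (W3). The other conditions follow from the definitions, since every branch of $G_j$ is the projection of a trace of the closed set $T$.

For item 3, let $T$ be the set of projected words. It is closed by König's lemma and input-enabled by (C1). We show the following for every top branch, every position, and every valuation of the quantified propositions. For a positive occurrence of a subformula $\chi$, if $\hat\chi$ holds on the word, then $\chi$ holds on its trace. For a negative occurrence, the converse holds. The proof is by induction on $\chi$, and only the case $\chi=\mathcal P_{A_j}\psi_i$ needs an argument.

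Suppose the occurrence is positive and $e_i$ holds at position $n$ of a branch. By (C2) and (C3), some top node $v$ above the same node of $G_j$ satisfies $d_i$. It ends a path that lies above the same path of $G_j$, and hence has the same $A_j$-observations. Choose $z\in Z(v)$ by (W2). Conditions (C1) and (W3) extend the path to a branch along which $\mathcal N_i$ accepts from $z$. So $\hat\psi_i$ holds at position $n$ of this branch. By induction, its trace witnesses $\chi$.

Suppose the occurrence is negative and $\chi$ holds at position $n$ of the trace of a branch. Take a second branch whose trace witnesses this. By induction it satisfies $\hat\psi_i$ at $n$, and by (W1) it satisfies $e_i$ there. Since level $j$ is plain, the two branches lie above the same path of $G_j$ up to this position. By (C2), $e_i$ also holds on the first branch.

Now (W1) and the branch demands show that $T$ satisfies $\Phi$. ∎

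### 4.2 Stratified Specifications

**Theorem 1.** Realizability of stratified specifications is decidable. For every realizable stratified specification, a finite-state system that satisfies it can be computed.

We first bound the number of top nodes above each node of the next level, and then absorb the top level into the labels of that level. The following example shows why a subset construction does not give the bound.

**Example 2.** The formula $\Box\Diamond a\wedge\Box\mathcal P_\emptyset(\neg a\wedge\bigcirc\neg a)$ is satisfied by the three traces in which $a$ holds exactly every third step. Merge the histories of equal length that lead to the same state of the two-state automaton for $\Box\Diamond a$. The merged graph has a branch on which $a$ never holds. We therefore have to omit edges, but we must keep enough of them to protect the secrets.

**Lemma 3 (Narrowing).** For every constraint of height $m\ge2$, one can compute a number $w$ with the following property. In every tree model, the top level can be replaced by a graph with at most $w$ nodes above each node of $G_{m-1}$, such that the result is a model.

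*Proof.* Write $X=G_m$ and $Y=G_{m-1}$, and call $p(v)$ the *position* of $v\in X$. Let $W$ be the intersection of the languages in the branch demands of level $m$, and let $\mathcal D$ be a deterministic parity automaton for $W$. The *state* of $v$ consists of its label, the set of labels of its children, and the state of $\mathcal D$ after the word leading to $v$. The state determines a priority, and $X$ is even.

In all graphs built below, nodes have a position and a state, and there are finitely many nodes at each position. Every edge *copies* an edge of $X$: some edge of $X$ has the same positions and states at its two ends.

**Step 1: Selecting edges.** Let $M$ have one node for each pair of a position and a state that occurs in $X$. For each pair, choose a corresponding node of $X$ with *least* signature, and give the pair the images of that node's *outgoing* edges. Assign this least signature to the pair. By (S2), the edges of $M$ satisfy (S1), so $M$ is even.

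There is a dual operation. Let $F$ be an even forest whose roots all have the same position. Suppose its nodes have colors from a finite set, and the color determines the state. Let $\mathrm{sel}(F)$ have one node for each pair of a position and a color that occurs in $F$. For each pair, choose a corresponding node of $F$ with *greatest* signature. Unless that node is a root, give the pair the image of its *incoming* edge. By (S2), the greatest signatures satisfy (S1). So $\mathrm{sel}(F)$ is an even forest in which every node is reachable from a root.

**Step 2: Tracking witnesses.** Fix a branch demand $(j,\mathcal L)$ with $j<m$. We may assume that there is one, since every tower satisfies $(m-1,\Sigma^\omega)$. Let $\mathcal N$ be a complete Büchi automaton for $\mathcal L\cap W$ with one initial state.

Let $X_{\mathcal L}$ be the tree of pairs of a node of $X$ and a run of $\mathcal N$ on the word leading to that node. This tree is even. The *type* $s(v)$ of a node of $X_{\mathcal L}$ consists of its state and the last state of its run. The node is *accepting* if the latter is. Let $S$ be the finite set of types. Every node counts as its own ancestor and descendant.

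We describe a procedure that runs along a branch $y_0y_1\cdots$ of $Y$. Its configuration at time $n$ depends only on $y_n$. Let $V_n$ be the set of nodes of $X_{\mathcal L}$ at position $y_n$.

The procedure maintains a tree of *trackers*. A tracker $\tau$ is created at some time $b$ with a *seed*, a subset of $V_b$. For $n\ge b$, its *core* $C^\tau_n$ is the set of descendants of the seed in $V_n$. The root tracker is created at time $0$ with seed $V_0$, and its *range* at time $n$ is $V_n$. If $\tau$ has parent $\rho$, its range is

$$R^\tau_n=\{v\in V_n\mid \text{for some } r\in[b,n],\ v\text{ has an ancestor } v'\in R^\rho_r\text{ with } s(v')\in s(C^\tau_r)\}.$$

Seeds will lie in the range of the parent. Hence $C^\tau_n\subseteq R^\tau_n\subseteq R^\rho_n$. Cores and ranges are closed under descendants along the branch.

Each tracker also has a *checkpoint* $g$, initially its creation time. At time $n\ge1$, we process the trackers $\tau$ created before $n$ that still exist, parents before children, by three rules.

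1. Create a new youngest child of $\tau$. Its seed consists of all nodes of $V_n$ that have an accepting ancestor in $R^\tau_r$ for some $r$ with $g<r\le n$.
2. Delete every child whose core at time $n$ has the same set of types as the core of an older child.
3. If a remaining child $\kappa$ satisfies $s(R^\kappa_n)=s(R^\tau_n)$, then $\tau$ *flashes*: delete all its children and set $g:=n$.

Deleting a tracker also deletes its descendants.

The cores of the children of a tracker increase from the oldest to the youngest. After rule 2, their sets of types increase strictly, so at most $|S|+1$ children remain. After rule 3, the range of each remaining child has strictly fewer types than that of its parent. Thus the tree has depth at most $|S|$, and at most $N=(|S|+2)^{|S|}$ trackers exist after each step.

*Claim A. If a branch $x_0x_1\cdots$ of $X_{\mathcal L}$ above $y_0y_1\cdots$ has infinitely many accepting nodes, then some tracker is never deleted, flashes infinitely often, and has $x_n$ in its range for all large $n$.*

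Take a deepest tracker $\tau$ that is never deleted and whose range eventually contains $x_n$. The root tracker is a candidate, so $\tau$ exists. Suppose that it has a final checkpoint $g$. The child created at time $g+1$ is then never deleted. Among the finitely many children that are never deleted, let $\kappa$ be the youngest.

Choose $r>g$ such that $x_r\in R^\tau_r$ is accepting. Every child created at time $r$ or later has the branch in its core. Consider a time after $r$ and after the creation of $\kappa$ by which all children younger than $\kappa$ and created before $r$ have been deleted. Directly after rule 1 at this time, let $\kappa'$ be the oldest child younger than $\kappa$.

The child $\kappa'$ is deleted at some time $n$, necessarily by rule 2. At that time, its core has the same types as the core of $\kappa$ or of a still older child. Since the cores increase,

$$s(x_n)\in s(C^{\kappa'}_n)=s(C^\kappa_n).$$

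We also have $x_n\in R^\tau_n$, so $x_n\in R^\kappa_n$. This contradicts the choice of $\tau$ and proves the claim.

**Step 3: Connecting checkpoints.** A *walk* is a finite sequence of nodes of $X_{\mathcal L}$ in which each node is a child of the preceding one, with at most two exceptions. At an exception, called a *jump*, it is a child of another node that has the same position and type as the preceding one. The *flag* of a walk is $1$ if some node after the first is accepting, and $0$ otherwise.

*Claim B. Suppose that $\tau$ has checkpoint $g$ and flashes at time $n$. For every type $z\in s(R^\tau_n)$, some walk with flag $1$ leads from $R^\tau_g$ to a node of $V_n$ of type $z$.*

Let $\kappa$ be the child that causes the flash, and take $v\in R^\kappa_n$ of type $z$. By the definition of ranges, some ancestor $v_2$ of $v$ has the same position and type as a node $u_2$ in the core of $\kappa$. By rule 1, $u_2$ has an accepting ancestor $a\in R^\tau_r$ with $r>g$.

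If $a$ descends from $R^\tau_g$, follow the tree from there through $a$ to $u_2$, and continue along the path from $v_2$ to $v$.

Otherwise, $a$ has an ancestor $v_1$, at a time after $g$, with the same position and type as a node $u_1$ in the core of $\tau$. The node $u_1$ descends from $C^\tau_g\subseteq R^\tau_g$. Follow the tree to $u_1$, continue along the path from $v_1$ through $a$ to $u_2$, and then along the path from $v_2$ to $v$.

Both walks have at most two jumps, have the type of $a$ at time $r$, and end in type $z$. This proves the claim.

Suppose that a tracker $\tau$ exists after the step at $u\in Y$ and has its checkpoint there. Consider the walks that start in its range at $u$, and along which $\tau$ neither flashes nor is deleted strictly between the first and last position. Ordered by extension, they form a forest. A walk has the position and state of its last node. An infinite path of this forest makes at most two jumps and then follows $X_{\mathcal L}$, so the forest is even.

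Color each walk by its last type and its flag, and let $F_{\tau,u}$ be the result of applying $\mathrm{sel}$. Its nodes are triples of a position, a type, and a flag. At each position, at most $2N$ of these forests have nodes: at most $N$ start there and at most $N$ started earlier. Finally, color $X_{\mathcal L}$ by types and put $F_0=\mathrm{sel}(X_{\mathcal L})$.

**Step 4: The new top level.** Take the disjoint union of $M$ and the forests $F_0$ and $F_{\tau,u}$ of all branch demands of level below $m$. To *link* a node $a$ to a node $a'$ means to add edges from $a$ to all successors that $a'$ has in this disjoint union. For each demand, we make three kinds of links.

- The node $(u,z)$ of $F_0$ is linked to every root $(u,z,0)$ of a forest $F_{\tau,u}$.
- If $\tau$ has its checkpoint at $u$ and next flashes at $u'$, then the node $(u',z,1)$ of $F_{\tau,u}$ is linked to the root $(u',z,0)$ of $F_{\tau,u'}$. This is done for each type $z$ in the range of $\tau$ at $u'$. The first node exists by Claim B.
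- Every node of a forest is linked to the node of $M$ with the same position and state.

Identify the roots of the trees $F_0$ to form the new root, and delete all nodes not reachable from it. The number of nodes at a position is at most the number of states plus, for each demand, $|S|+4N|S|$. This is the bound $w$.

All edges copy edges of $X$, and every node other than the root has a predecessor. Since $\mathcal N$ is complete, $F_0$ contains every state that $X$ has at a position. The set of labels at each position is therefore unchanged. This gives (T1)–(T3), (C2), and (C3). The successors of a node have only labels recorded in its state, and the edges into $M$ supply all those labels. This gives (C1).

Along every branch, the states contain the run of $\mathcal D$. If the branch eventually stays in $M$ or in one forest, it is even, so its word lies in $W$. Otherwise it takes infinitely many links of the second kind. Its types then contain a run of $\mathcal N$, and the flag changes from $0$ to $1$ between any two such links. The run is accepting, so the word lies in $\mathcal L\cap W$. Thus the branch demands of level $m$ hold.

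It remains to check a demand $(j,\mathcal L)$ with $j<m$. Above a given branch of $G_j$, the original model has a branch with a word in $\mathcal L\cap W$. Apply Claim A to an accepting run on that word. We obtain a tracker $\tau$ with checkpoints $g_0<g_1<\cdots$ whose sets $S_i=s(R^\tau_{g_i})$ are nonempty for large $i$.

For every $z\in S_{i+1}$, the node $(y_{g_{i+1}},z,1)$ is reachable in $F_{\tau,y_{g_i}}$ from a root whose type lies in $S_i$. By König's lemma, there is an infinite sequence of such paths with matching end types. The links join them to one another and to an initial path in $F_0$. The resulting branch lies above the given branch of $G_j$ and carries an accepting run of $\mathcal N$. ∎

**Lemma 4 (Elimination).** From a constraint $\mathcal C$ of height $m\ge2$, one can compute a constraint $\mathcal C'$ of height $m-1$ such that:

1. Every tree model of $\mathcal C$ becomes a tree model of $\mathcal C'$ by removing the top level and labeling $G_{m-1}$.
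2. Every model of $\mathcal C'$ becomes a model of $\mathcal C$ by adding a top level. This preserves regularity.

Both operations preserve plainness of the levels below $m$. A demand of level $j$ in $\mathcal C$ becomes a demand of level $\min(j,m-1)$ in $\mathcal C'$.

*Proof.* Take $w$ from Lemma 3. A new label is a pair $(\lambda,E)$. Here $\lambda$ is a nonempty partial map from $\{1,\dots,w\}$ to $\Sigma$ whose values agree on $B_{m-1}$. The relation $E\subseteq\{1,\dots,w\}\times\operatorname{dom}\lambda$ has every element of $\operatorname{dom}\lambda$ as a second component. The valuation of the new label is the common valuation of $B_{m-1}$. The root label is $(1\mapsto\iota,\{(1,1)\})$.

A labeling of $G_{m-1}$ describes a top level. A node $u$ with label $(\lambda,E)$ contributes a node $(u,i)$ with label $\lambda(i)$ for each $i\in\operatorname{dom}\lambda$. There is an edge $(u,i)\to(u',i')$ if $u\to u'$ and $(i,i')$ belongs to the relation of $u'$.

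Let $\delta'(\lambda,E)$ consist of the nonempty sets $\Gamma$ such that all pairs in the relations of $\Gamma$ have their first component in $\operatorname{dom}\lambda$, and

$$\{\lambda'(i')\mid(\lambda',E')\in\Gamma,\ (i,i')\in E'\}\in\delta(\lambda(i))\quad\text{for all } i\in\operatorname{dom}\lambda .$$

This ensures the tower conditions and (C1) for the described level.

A node demand $(m,D)$ becomes the demand of level $m-1$ that all values of $\lambda$ lie in $D$. A node demand $(j,D)$ with $j<m$ becomes the demand of level $j$ that some value does.

A word over the new alphabet describes a set of words over $\Sigma$, obtained by following the relations $E$ from the index $1$. A branch demand $(m,\mathcal L)$ becomes the demand of level $m-1$ that all described words lie in $\mathcal L$. A branch demand $(j,\mathcal L)$ with $j<m$ becomes the demand of level $j$ that some described word does. Both languages are ω-regular.

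Item 2 now holds by construction, since a finite labeled graph describes a finite graph. For item 1, apply Lemma 3 and number the nodes above each $u\in G_{m-1}$. Label $u$ with their labels and incoming edges. This is possible because $u$ has only one parent. ∎

*Proof of Theorem 1.* Let $A_b$ be the largest knowledge observer, with $b=1$ if there is none. Since $\Phi$ is stratified, all demands of the constraint in Lemma 2 have level at least $b$. Apply Lemma 4 until the height is $b$. All demands then have level $b$. By Lemmas 2 and 4, $\Phi$ is realizable iff the resulting constraint has a tree model whose levels are all plain.

In such a model, a node of $G_j$ is determined by its sequence of $A_j$-valuations, and $p$ is the projection of sequences. The model is therefore given by a function $f_b\colon(2^{A_b})^*\to\Sigma\cup\{\bot\}$ and functions $f_j\colon(2^{A_j})^*\to2^{B_j}$ for $j<b$, subject to three conditions:

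- The words not labeled $\bot$ form a tree that satisfies (C1) and the demands of level $b$.
- The label of each nonempty word in this tree agrees on $A_b$ with its last letter.
- The label of each word $u$ in this tree agrees on $B_j$ with $f_j(u|_{A_j})$, for all $j<b$.

Conversely, such functions define a plain tree model whose lower levels are the projections of this tree. The three conditions are MSO-definable, so Fact 2 decides whether the functions exist. If they do, it provides a regular model. Lemmas 4 and 2 turn this model into a finite-state system. ∎

**Corollary 1.** Deterministic realizability is decidable for stratified specifications in which at least $|O|$ inputs occur neither in a formula nor in an observer.

*Proof.* Whether a system satisfies such a specification depends only on the system obtained by erasing the unused inputs. Erasing them from a deterministic system yields a system with a unique first output. Every system with a unique first output arises in this way, because a strategy can use the unused inputs to select among the at most $2^{|O|}$ possible next outputs. So we add the first conjunct of $\mathit{det}$, which preserves stratification, and apply Theorem 1. ∎

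### 4.3 Hierarchical Specifications

Narrowing may duplicate a history. A deterministic strategy cannot do so, and the number of histories behind an observation becomes a resource. Since surplus histories can imitate others, we can still cut the model at an increasing pair, as is done for well-structured transition systems [13].

**Theorem 2.** Every realizable hierarchical specification without opacity requirements is satisfied by a finite-state system. The same holds for deterministic realizability and deterministic systems.

*Proof.* The second statement follows from the first by adding $\mathit{det}$.

For finite nonempty multisets over a quasi-order $Q$, write $M\preceq M'$ if there is a surjection $\mu\colon M'\to M$ with $\mu(x)\le x$ for all $x$. We first show that $\preceq$ is a bqo if $Q$ is. Map $M$ to the pair $(M,\,Q\setminus{\uparrow}M)$, where ${\uparrow}M$ is the upward closure of $M$, and order these pairs as in Fact 3. Suppose that the pair of $M$ is below that of $M'$. The first component gives an injection $h\colon M\to M'$ with $x\le h(x)$. The second gives ${\uparrow}M'\subseteq{\uparrow}M$. Invert $h$ on its image, and map every other element of $M'$ to an element of $M$ below it. This shows $M\preceq M'$, so Fact 3 applies.

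Take the tree model from Lemma 2, with plain levels $1,\dots,k$. Its only branch demand is $(k+1,W)$. Run a deterministic parity automaton for $W$ on the top level, and take signatures by Fact 1.

The *value* of a top node consists of its label, its automaton state, and its signature. Two such values are compared by equality of the first two components and by the order on signatures. The value of a lower node is the multiset of the values of its preimages, ordered by $\preceq$. At each level, the values belong to a bqo.

Call $u'\in G_1$ *closing* if it has a proper ancestor $u$ whose value is below that of $u'$. Keep the nodes of $G_1$ that are not closing and have no closing ancestor, and keep all nodes above them. Every branch contains a closing node. By König's lemma, only finitely many nodes are kept.

For each closing child $u'$ of a kept node, fix a corresponding ancestor $u$. Unfolding the definition of $\preceq$ gives a map $\mu$ from the nodes above $u'$ to the nodes above $u$ with these properties:

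- It commutes with $p$ and maps the preimages of each node $v$ onto the preimages of $\mu(v)$.
- On top nodes, it preserves labels and automaton states and does not increase signatures.

At every level, replace each edge $v\to v'$ from a kept node to a node above $u'$ by $v\to\mu(v')$.

The kept nodes have the same preimages as before, so (T1), (C2), and (C3) hold. Condition (T2) holds because $\mu$ commutes with $p$. For (T3), consider a new edge $v\to\mu(v')$ and a preimage of $\mu(v')$. This preimage has the form $\mu(z')$ with $p(z')=v'$. The old parent of $z'$ lies above $v$ and now has an edge to it.

Since $\mu$ preserves labels and valuations, (C1) and plainness are preserved. Along each top branch, the automaton states still form the run of the automaton. By (S2), the new edges satisfy (S1), so this run is accepting. We have obtained a finite model with plain levels $1,\dots,k$, and Lemma 2 gives a finite-state system. ∎

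By Lemma 1, the theorem applies to every ω-regular requirement together with GNI. Enumerating finite-state strategies and model checking them therefore finds an implementation whenever one exists.

A *safety specification* has no opacity requirements, and all its occurrences of the future operator $\Diamond$ are negative. Formula (2) and $\mathit{det}$ are examples.

**Corollary 2.** Realizability and deterministic realizability of hierarchical safety specifications are decidable.

*Proof.* It suffices to treat realizability. By the proof of Theorem 2, we can confirm realizability by searching for a finite model with plain levels $1,\dots,k$. We show how to confirm unrealizability.

Push negations to the atoms, introducing the dual operators. The result contains no future $\Diamond$. Define $\models_N$ by the usual rules at positions below $N$, and let every formula be true at positions $N$ and above. This relation depends only on prefixes of length $N$, and $\models_{N+1}$ implies $\models_N$.

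By induction, a formula holds iff it holds under $\models_N$ for all $N$. This is immediate for literals, the one-step operators, conjunction, and the universal operators. For disjunction and $\Diamond^-$, there are finitely many choices, so one choice works for all $N$. For $\exists q$ and $\mathcal P_A$, König's lemma and closedness give a witness that works for all $N$.

By König's lemma once more, the specification is realizable iff for every $N$ there is a nonempty input-enabled tree of depth $N$ all of whose maximal paths have length $N$ and satisfy $\psi_0$ under $\models_N$. For each $N$, this is a finite check. ∎

With liveness, the problem is undecidable even for the standard policies. The proof represents lossy counters by sets of indistinguishable histories, an idea that, as far as we know, goes back to van der Meyden and Wilke [22]. Here a single fixed policy has to enforce the counter operations.

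**Theorem 3.** Deterministic realizability of an LTL formula together with any one of the following requirements is undecidable, where $H=\{h\}$:

1. generalized noninterference;
2. the two-sided secrecy requirement $\mathrm{Op}(L,\Diamond h)\wedge\mathrm{Op}(L,\neg\Diamond h)$;
3. noninference, $\mathrm{Op}(L,\Box\neg h)$.

This remains true if only finite-state strategies are allowed.

*Proof.* Consider a machine with finitely many control states and counters, in which every transition increments, decrements, or resets one counter. A *run* is an infinite sequence of consecutive transitions, beginning with a fixed transition $\alpha_0$, along which the counters start at zero and never become negative. Runs are exactly the transition sequences of the infinite computations of the lossy counter machine that has zero tests in place of resets. It is therefore undecidable whether some run contains infinitely many transitions from a given accepting set [18,27].

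The inputs are $h$ and two bits that encode a number $r\in\{0,1,2,3\}$. The outputs encode a *message* and a *role*. A message is a transition, $\mathit{quit}$, or $\mathit{alarm}$. A role is $\mathit{lead}$ or a counter. The set $L$ consists of the message bits.

The LTL formula $\varphi$ requires the first role to be $\mathit{lead}$ and the first message to be $\alpha_0$. If the current message is a transition $\alpha$, it imposes these rules.

| Role | Condition | Next role | Next message |
|---|---|---|---|
| $\mathit{lead}$ | $r=0$ | $\mathit{lead}$ | a transition that can follow $\alpha$ |
| $\mathit{lead}$ | $r=1$ and $\alpha$ increments $c$ | $c$ | any transition |
| $\mathit{lead}$ | $r=1$, $h$ holds, and $\alpha$ is a decrement | any | $\mathit{alarm}$ |
| $c$ | $r=0$ and $\alpha$ does not reset $c$ | $c$ | any transition; also $\mathit{alarm}$ if $\alpha$ decrements $c$ |

In all other cases, including those where the current message is not a transition, the next message is $\mathit{quit}$. Finally, if $r=0$ holds forever, $\varphi$ requires infinitely many accepting transitions as messages.

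Requirement 1 implies requirement 2, which implies requirement 3. It thus suffices to derive GNI from an accepting run, and an accepting run from noninference.

Let $\alpha_0\alpha_1\cdots$ be an accepting run. At time $n+1$, the strategy sends $\alpha_{n+1}$ whenever the rules allow a transition, with one exception. If $\alpha_n$ decrements $c$, it selects one sequence of $n$ values of $r$ that leads to role $c$ and message $\alpha_n$. After that sequence and the further value $r=0$, it sends $\mathit{alarm}$.

By induction, the sequences leading to role $c$ and message $\alpha_n$ do not depend on $h$, and their number is the value of $c$ before $\alpha_n$. So the selection is possible, and $\varphi$ holds. For every fixed sequence of $h$-values, the possible message sequences are exactly

$$\alpha_0\alpha_1\cdots,\qquad\alpha_0\cdots\alpha_n\,\mathit{quit}^\omega\ \ (n\ge0),\qquad\alpha_0\cdots\alpha_n\,\mathit{alarm}\,\mathit{quit}^\omega\ \ (\alpha_n\text{ a decrement}).$$

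Hence GNI holds. By Lemma 1 and Theorem 2, there is also a finite-state strategy for $\varphi$ and GNI.

Conversely, let a strategy satisfy $\varphi$ and noninference. Let $\alpha_0\alpha_1\cdots$ be its messages when $r=0$ and $\neg h$ hold forever. These are consecutive transitions, and infinitely many are accepting. Let $N_n(c)$ count the input words of length $n$, with $h$ always false, on which the strategy sends $\alpha_0\cdots\alpha_n$ and has role $c$ at time $n$. Then $N_0(c)=0$.

Exactly one input word with $h$ always false gives these messages and role $\mathit{lead}$. The rules therefore imply that an increment of $c$ raises $N_n(c)$ by at most one, that a reset of $c$ makes it zero, and that no other transition raises it.

Suppose that $\alpha_n$ decrements $c$. By the third rule, some trace has messages beginning with $\alpha_0\cdots\alpha_n\,\mathit{alarm}$. By noninference, so does a trace on which $h$ is always false. This trace must use the fourth rule. Its first $n$ inputs form a word counted by $N_n(c)$, and by determinism no extension of that word is counted by $N_{n+1}(c)$. Thus

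$$0\le N_{n+1}(c)\le N_n(c)-1.$$

It follows by induction that the value of $c$ before $\alpha_n$ is at least $N_n(c)$. No counter becomes negative, so $\alpha_0\alpha_1\cdots$ is an accepting run. ∎

Item 2 is the synthesis problem left open in [14]. In that paper, outputs may depend on the current input. Our first output is fixed and $L$ contains only outputs, so moving all outputs one position earlier translates the reduction to that convention.

**Remark.** On a deterministic system, $\forall\pi$ can be replaced by $\forall\vec q.\,\exists\pi$ with the inputs of $\pi$ equal to $\vec q$. The decidability statement for formulas without universal trace quantifiers in [10, Theorem 2] therefore needs a restriction, for instance that no universal propositional quantifier precedes a trace quantifier. We do not use that statement.

### 4.4 Specifications That Are Not Stratified

Stratification fails exactly if two observers are incomparable, or a knowledge observer strictly contains a secrecy observer. Each kind of failure suffices for undecidability.

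**Theorem 4.** Realizability is undecidable for specifications with exactly two observers $A$ and $A'$ in each of the following cases:

1. $A$ is a knowledge observer, $A'$ is a secrecy observer, and $A\supsetneq A'$;
2. $A$ is a knowledge observer, $A'$ is a secrecy observer, and they are incomparable;
3. $A$ and $A'$ are incomparable knowledge observers;
4. $A$ and $A'$ are incomparable secrecy observers.

In each case, the observers are only of the stated kind.

*Proof.* For case 1, take $\varphi$ and noninference from Theorem 3, and add the second conjunct of $\mathit{det}$. Since $\varphi$ fixes the first output, every system that satisfies this specification is deterministic. The observers are $A=\mathit{AP}$ and $A'=L$. For case 2, also introduce an output that is always false, and add it to $A'$ only.

Case 3 is distributed synthesis for two processes with disjoint inputs $A$ and $A'$, which is undecidable for LTL [12,24]. We may fix the first output, since there are finitely many choices. The dependency formulas of Section 3.1 then express the architecture.

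For case 4, we use the successor encoding familiar from $\forall\exists$ satisfiability [9]. Take a deterministic Turing machine with a one-way infinite tape. From position $1$ on, the outputs spell two infinite words $x$ and $y$, visible to $A$ and $A'$ respectively. Let $\mathit{step}$ be the LTL safety formula that checks, cell by cell, that $x$ is not halting and that $y$ is its successor configuration. There is one input. Require $x$ to be the initial configuration if this input holds at position $0$, and require

$$\mathrm{Op}(A,\mathit{step})\qquad\text{and}\qquad\mathrm{Op}(A',x=y).$$

If a configuration occurs as $x$, then it is not halting, and its successor occurs as $y$ and hence as $x$. So realizability implies that the machine does not halt.

Conversely, let $c_0,c_1,\dots$ be its infinite computation. Let the system produce any pair in the topological closure of $\{(c_n,c_n),(c_n,c_{n+1})\mid n\ge0\}$, subject to $x=c_0$ if the first input holds. All words in these pairs lie in the closure of $\{c_n\mid n\ge0\}$. Every word in that closure occurs paired with itself and, by compactness, as the first component of a pair satisfying $\mathit{step}$. Both opacity requirements therefore hold. ∎

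*Remark on Complexities.* Stratified specifications include QPTL, so their realizability problem is non-elementary [29]. Each application of Lemma 4 costs a fixed number of exponentials. The procedure is thus elementary for a fixed number of observers if formulas use the LTL operators in place of propositional quantifiers, regardless of how deeply knowledge operators are nested.

Deterministic strategies are much harder to find. Without the last conjunct of $\varphi$, the proof of Theorem 3 reduces nontermination of lossy counter machines to deterministic realizability of a safety formula with GNI. The problems in Corollary 2 are therefore not primitive recursive [28]. By Theorem 3, the size of the systems in Theorem 2 has no computable bound.

## 5 Conclusion

We showed that ω-regular correctness can be synthesized together with generalized noninterference, opacity, and nested epistemic requirements, against observers who know the implementation. For nondeterministic systems, stratification is the exact condition on the order and kinds of observers under which the problem is decidable. The result carries over to deterministic strategies that have enough unused inputs. Without these inputs, the standard secrecy policies make synthesis undecidable, although finite-state strategies suffice for all hierarchical epistemic formulas and safety remains decidable.

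Two questions remain open. We do not know whether Theorem 2 extends to opacity requirements with arbitrary ω-regular secrets. We also do not know the exact complexity of nondeterministic realizability for LTL with generalized noninterference.
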